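\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,framed,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Reg}{\mathcal{R}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Pre-Lie logarithm, modified equations, Painlev\'e property]{Pre-Lie logarithm, modified equations and the Painlev\'e property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper relates the three notions in its title. Evaluated on vector fields, the pre-Lie logarithm and the Baker-Campbell-Hausdorff series are examples of modified equations, that is, of formal vector fields whose flow interpolates a numerical method. Such series are expected to diverge, and we give general criteria, valid in every dimension, under which they do. We prove that if the modified equation of an explicit method for an entire vector field converges near a single point, then every solution of the differential equation is an entire function of time. For rational methods, convergence forces the Painlev\'e property. For birational methods in the plane, it also forces zero algebraic entropy. As applications, we extend the theorem of Szekeres and Baker on fractional iteration of entire maps to several variables, and we decide the convergence question for Newton's equations with real polynomial potentials and for polynomial automorphisms of the plane.
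\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{{\bf Introduction}}

\subsection{The question...}

Holomorphic vector fields on $\C^n$ form a left pre-Lie algebra under the product $f\rhd g:=(Dg)f$. Bandiera and Sch\"atz \cite{BS} gave combinatorial formulas for the logarithm in a complete pre-Lie algebra. Applied to $hf$, with $h$ a formal parameter, their expansion reads
\begin{equation}\label{eq:prelie}
\log_\rhd(1+hf)=\sum_T\frac{B_T}{|\operatorname{Aut}(T)|}\,h^{|T|}\,T(f)=hf-\frac{h^2}{2}\,f\rhd f+\cdots .
\end{equation}
Here $T$ runs over rooted trees, $T(f)$ is the corresponding elementary differential, and the Bernoulli coefficient $B_T$ is obtained by counting decreasing decorations of $T$. Their results on the Eulerian idempotent $E$ give a similar expansion of the Baker-Campbell-Hausdorff series of two vector fields,
\begin{equation}\label{eq:bch}
\log(e^{hX}e^{hY})=\sum_{i,j\geq0}\frac{h^{i+j}}{i!\,j!}\,E(X^iY^j).
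\end{equation}

Each of these series describes a vector field whose time-one flow is a prescribed map. In \eqref{eq:prelie} the map is a step $x\mapsto x+hf(x)$ of Euler's method. In \eqref{eq:bch} it is the composition of the time-$h$ flows of $X$ and $Y$. Both identities are formal, so we are led to the following

\begin{framed}
\begin{center}
\emph{\underline{Problem A}: for which vector fields do the series \eqref{eq:prelie} and \eqref{eq:bch} converge?}
\end{center}
\end{framed}

In a Banach--Lie algebra, \eqref{eq:bch} converges for small $h$; see \cite{Lakos} for estimates of the radius. This does not apply to vector fields, because each bracket costs a derivative. It is convenient to place both series in a common framework. We write $\Delta_r$ for the disc of radius $r$ about $0$ in $\C$.

\begin{definition}\label{def:method}
A \emph{method} for a vector field $f$ on $\C^n$ is a family of maps $\Phi_h(x)=x+hf(x)+O(h^2)$ of one of the following two types.
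\begin{itemize}
\item $\Phi$ is \emph{entire} if it is holomorphic in $(x,h)\in\C^n\times\Delta_{h_0}$, for some $h_0>0$. We then put $\Reg:=\C^n$.
\item $\Phi$ is \emph{rational} if $\Phi_h(x)=P(x,h)/Q(x,h)$, where $Q$ and the components of $P$ are polynomials in $x$ with coefficients holomorphic on $\Delta_{h_0}$, and $Q_0:=Q(\cdot,0)$ is not identically zero. We then put $\Reg:=\{Q_0\neq0\}$. If $Q=1$ we call $\Phi$ \emph{polynomial}.
\end{itemize}
The \emph{modified equation} of $\Phi$ is $\dot y=V(y,h)$, where $V=f+hV_1+h^2V_2+\cdots$ is the unique formal series of holomorphic vector fields on $\Reg$ whose time-$h$ flow is $\Phi_h$. It \emph{converges near} $x_0\in\Reg$ if this series defines a holomorphic germ at $(x_0,0)$.
\end{definition}

Explicit Runge--Kutta and Taylor methods are entire when $f$ is entire, and rational when $f$ is rational. A splitting method is entire when the partial flows are. Linearly implicit methods for rational $f$, such as Kahan's method, are rational. The series \eqref{eq:prelie} and \eqref{eq:bch} equal $hV$ for the two maps described above. Thus, as long as the flows of $X$ and $Y$ are entire or rational, Problem A is a case of

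\begin{framed}
\begin{center}
\emph{\underline{Problem B}: when does the modified equation of a method converge?}
\end{center}
\end{framed}

\begin{remark}
The problem comes up in at least three subjects.
\begin{itemize}
\item \emph{Backward error analysis}. The long-time behaviour of geometric integrators is explained by truncating the modified equation, at the price of an exponentially small error \cite{BG}, \cite[Chapter IX]{HLW}. The truncation is needed because the series is believed to diverge for essentially every nonlinear problem.
\item \emph{Holomorphic dynamics}. A germ tangent to the identity is the time-one map of a formal vector field. Szekeres \cite{Szekeres} and Baker \cite{Baker} proved that for a nonlinear entire function of one variable this vector field always diverges. \'Ecalle's invariants \cite{Ecalle} account for the divergence.
\item \emph{Integrable discretizations}. Some integrable rational maps do have convergent modified Hamiltonians \cite{ANN}. One would like to know whether integrability is necessary.
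\end{itemize}
As far as we know, in two or more variables divergence has been established only in special situations. These include quadrature problems \cite[Chapter IX]{HLW}, examples built for the purpose \cite{BLM}, and particular maps whose separatrices split \cite{Ushiki,GS}. There are also generic divergence theorems for related normal forms \cite{PM}. The relevance of complex-time singularities is familiar from the study of separatrix splitting \cite{FS}. For recent work on neighbouring convergence questions, see \cite{LM} on Sussmann's product and \cite{Bog} on logarithmic signatures.
\end{remark}

\subsection{...and our answer}

An entire vector field is \emph{complete} if all its solutions are entire functions of complex time. Our main result says that convergence near one point imposes this global property.

\begin{theorem}\label{th:main}
Let $\Phi$ be a method for $f$ whose modified equation converges near some point.
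\begin{itemize}
\item[(I)] If $\Phi$ is entire, then $f$ is complete.
\item[(II)] If $\Phi$ is rational, then $f$ has the Painlev\'e property: every solution with initial value in $\Reg$ extends to a meromorphic function on $\C$.
\end{itemize}
\end{theorem}

In particular, for entire $f$ the pre-Lie logarithm \eqref{eq:prelie} can converge only if $f$ is complete. For complete $X$ and $Y$, the series \eqref{eq:bch} can converge only if $X+Y$ is complete. There is no hypothesis on the dimension or on the order of the method, and none of genericity.

Completeness in complex time is very restrictive. It fails for the pendulum and for the Lorenz system, so every explicit Runge--Kutta method for these has a divergent modified equation. For mechanical systems we obtain the following.

\begin{theorem}\label{th:newton}
Consider $\ddot q=-\nabla U(q)$, $q\in\C^d$, where either $d=1$ and $U$ is entire, or $d$ is arbitrary and $U$ is a polynomial with real coefficients. Let $\Phi$ be a consistent explicit Runge--Kutta method, or a consistent splitting method built from the flows of the kinetic and potential energies. The modified equation converges near some point if and only if $U$ is a polynomial of degree at most two.
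\end{theorem}

The planar Kepler problem is treated in Appendix \ref{app:kepler}. The result of Szekeres and Baker for entire functions takes the following form in several variables.

\begin{theorem}\label{th:germs}
Let $F$ be an entire (resp.\ rational) self-map of $\C^n$, holomorphic at $0$, with $F(0)=0$ and $DF(0)$ unipotent. Suppose that the formal vector field $X=\log F^*$ converges. Then the integral curves of $X$ through all points near $0$ extend to entire (resp.\ meromorphic) curves on $\C$. If $F=\id+P_\nu+\cdots$, with $P_\nu$ homogeneous of degree $\nu\geq2$, then all integral curves of $P_\nu$ are entire (resp.\ meromorphic) as well.
\end{theorem}

Finally, we find an obstruction that depends on the method rather than on $f$. For a rational method, the degree of $\Phi_h^m$ as a map of $\PP^n$ takes a constant value $D_m$ for all but countably many small $h$. The limit $\lim_m\frac1m\log D_m$ is the \emph{algebraic entropy}. Its vanishing is the integrability criterion of Bellon and Viallet \cite{BV}.

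\begin{theorem}\label{th:entropy}
Let $\Phi$ be a rational method on $\C^2$ such that $\Phi_h$ is birational for all small $h$. If its modified equation converges near some point, then its algebraic entropy is zero. If $\Phi$ is polynomial and the $\Phi_h$ are automorphisms, the converse holds too.
\end{theorem}

We now describe how these results are obtained. The proofs use no information on the size of the coefficients $B_T$ or of the Eulerian coefficients.

\medskip
\begin{center}\emph{Step 1) From a local flow to a flow along rays.}\end{center}

If the modified equation converges, its flow $\varphi(t,x,h)$ is defined for small $t$ and satisfies $\varphi(t+h,x,h)=\Phi_h(\varphi(t,x,h))$. An explicit method can be iterated forever, even when the exact solution blows up. Hence $\varphi$ continues along the whole ray $t\in\R_{\geq0}\,h$. As the complex step $h$ goes round a circle, these rays point in all directions.

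\medskip
\begin{center}\emph{Step 2) From rays to the whole plane.}\end{center}

The analytic discs
\[ t=(\zeta+\bar\zeta h/r)^2,\qquad |h|\leq r,\qquad \zeta\in\C, \]
have their boundaries on these rays, and their interiors fill $\C\times\Delta_r$. The extension theorems of Hartogs and Levi then continue $\varphi$ to all $t\in\C$ and $|h|<r$, including $h=0$. For an entire method this amounts to the formula
\[ \varphi(\zeta^2,x,0)=\frac1{2\pi}\int_0^{2\pi}\varphi\big((\zeta+\bar\zeta e^{i\theta})^2,x,re^{i\theta}\big)\,d\theta . \]
The exact solution is an average of numerical solutions, so it cannot blow up. The closest precedent known to us is the theorem of Forstneri\v{c} \cite{Forstneric}, refined in \cite{AFR}, that a holomorphic vector field on $\C^n$ which is complete in real time is complete in complex time.

\medskip
\begin{center}\emph{Step 3) From the flow to the entropy.}\end{center}

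The same discs show that the curves $t\mapsto\varphi(t,x,h)$ have area at most $O(e^{CR})$ on $|t|<R$, with $C$ independent of $h$. Positive entropy would make their characteristic function grow by a fixed factor every few steps, hence at a rate of order $1/|h|$. These two statements are incompatible for small $h$. The use of Nevanlinna theory to detect integrability of maps goes back to \cite{AHH}. The inequality between divisors that we need is modelled on height inequalities for plane maps \cite{Kawaguchi,Xie}.

\medskip
We do not solve Problem B in full. In general our conditions are necessary but not sufficient (Example \ref{ex:stirling}). Fully implicit methods are not covered, because their iterates are multivalued. We also do not estimate the rate of divergence.

\section{{\bf From a convergent logarithm to a global flow}}

\subsection{Basics on modified equations}

A method acts on $\OO(\Reg)[[h]]$ by the algebra automorphism
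\begin{equation}\label{eq:pullback}
\Phi^*=\sum_{\alpha}\frac1{\alpha!}\,(\Phi_h(x)-x)^\alpha\,\partial^\alpha ,
\end{equation}
which is the identity modulo $h$. Its logarithm is therefore a derivation, and this derivation is $hV$. The $i$-th component of $hV$ is
\begin{equation}\label{eq:log}
(\log\Phi^*)\,x_i=\sum_{j\geq1}\frac{(-1)^{j-1}}{j}(\Phi^*-1)^j\,x_i .
\end{equation}
We put $V_0:=f$.

\begin{lemma}\label{lem:filtration}
Let $\A_0\subset\A_1\subset\cdots$ be vector spaces of holomorphic functions with $\A_i\A_j\subset\A_{i+j}$. Suppose that, for some integer $C$, we have $x_i\in\A_C$ and $\partial_i\A_j\subset\A_{j+C}$, and that the coefficient of $h^k$ in $\Phi_h$ has components in $\A_{Ck}$ for all $k\geq1$. Then $V_{k-1}$ has components in $\A_{3Ck}$.
\end{lemma}

\begin{proof}
Only multi-indices with $|\alpha|\leq k$ contribute to the coefficient of $h^k$ in \eqref{eq:pullback}. This coefficient therefore maps $\A_j$ into $\A_{j+2Ck}$. Now apply \eqref{eq:log}.
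\end{proof}

We recall the Bernstein--Walsh inequality \cite[Chapter 5]{Klimek}. If $K,K'\subset\C^n$ are compact and $K$ is not pluripolar, there is a constant $M$ such that $\sup_{K'}|p|\leq M^{\deg p}\sup_K|p|$ for every polynomial $p$. Pluripolar sets meet $\R^n$ in sets of measure zero. The following dichotomy is a standard use of this inequality, cf.~\cite{PM}.

\begin{proposition}\label{prop:dichotomy}
Let $\Phi$ be a rational method. Either the modified equation converges near every point of $\Reg$, or the series $\sum_kV_k(x)h^k$ has radius of convergence zero for all $x$ outside a pluripolar set.
\end{proposition}

\begin{proof}
Let $e$ exceed the degrees in $x$ of $P$ and $Q$, and put $\A_j:=\{p/Q_0^{\,j}:\deg p\leq ej\}$. The coefficient of $h^k$ in $P/Q$ lies in $\A_{k+1}$, so Lemma \ref{lem:filtration} applies with $C=2$. Hence $Q_0^{6k}V_{k-1}$ is a polynomial of degree at most $6ek$.

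The points with positive radius of convergence form the union of the compact sets
\[ K_j=\{x:\ |x|\leq j,\ |Q_0(x)|\geq1/j,\ |V_{k-1}(x)|\leq j^{k}\text{ for all }k\geq1\}. \]
If the union is not pluripolar, then some $K_j$ is not pluripolar. The Bernstein--Walsh inequality then bounds the $V_k$ geometrically on every compact subset of $\Reg$.
\end{proof}

There is one easy sufficient condition for convergence.

\begin{lemma}\label{lem:bounded}
If $\Phi$ is polynomial and the degrees in $x$ of the iterates $\Phi_h^m$ are bounded, then the modified equation converges near every point.
\end{lemma}

\begin{proof}
Let $\OO$ be the ring of convergent power series in $h$, which is a principal ideal domain. Let $\mathcal M$ be the intersection of $\OO[x]$ with the span of the components of all the $\Phi_h^m$, $m\geq0$, over the fraction field of $\OO$. Then $\mathcal M$ is a free $\OO$-module of finite rank which contains the $x_i$ and is stable under $\Phi^*$. Moreover $\mathcal M\cap h\OO[x]=h\mathcal M$. The matrix of $\Phi^*$ on $\mathcal M$ is thus $1+O(h)$, and its logarithm converges for small $h$. The claim follows from \eqref{eq:log}.
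\end{proof}

\subsection{A family of analytic discs}

Given $r>0$ and $\zeta\in\C$, we put
\[ \kappa_\zeta(h):=(\zeta+\bar\zeta h/r)^2 . \]
This is a polynomial of degree at most two in $h$, and $\kappa_{-\zeta}=\kappa_\zeta$.

\begin{lemma}\label{lem:discs}\hspace{0cm}
\begin{itemize}
\item[(I)] If $|h|=r$, then $\kappa_\zeta(h)=sh$ for a real number $s$ with $0\leq s\leq4|\zeta|^2/r$.
\item[(II)] The map $(\pm\zeta,h)\mapsto(\kappa_\zeta(h),h)$ is a homeomorphism from $(\C/\{\pm1\})\times\Delta_r$ onto $\C\times\Delta_r$.
\end{itemize}
\end{lemma}

\begin{proof}
For $h=re^{i\theta}$ we have $\kappa_\zeta(h)=4e^{i\theta}\big(\operatorname{Re}(\zeta e^{-i\theta/2})\big)^2$, which gives (I). For $|w|<1$, the real-linear map $\zeta\mapsto\tau=\zeta+\bar\zeta w$ has the inverse $\zeta=(\tau-\bar\tau w)/(1-|w|^2)$, which is continuous in $(\tau,w)$. Since squaring identifies $\C/\{\pm1\}$ with $\C$, we get (II).
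\end{proof}

We shall use the following classical result. The holomorphic case is due to Hartogs and the meromorphic case to Levi \cite{Levi}; see \cite[Chapter 1]{Siu}.

\begin{theorem}[Hartogs, Levi]\label{th:levi}
Let $\Omega\subset\C^k$ be a connected open set, $\Omega'\subset\Omega$ a non-empty open subset, and $0<r_1<r_2$. Every holomorphic (resp.\ meromorphic) function on
\[ \big(\Omega\times\{r_1<|h|<r_2\}\big)\cup\big(\Omega'\times\Delta_{r_2}\big) \]
extends to a holomorphic (resp.\ meromorphic) function on $\Omega\times\Delta_{r_2}$.
\end{theorem}

\subsection{The extension theorem}\label{subsec:extension}

Suppose that the modified equation of $\Phi$ converges near $x_0$, and let $\varphi(t,x,h)$ be the local flow of $V(\cdot,h)$. The maps $\varphi(h,x,h)$ and $\Phi_h(x)$ have the same Taylor series in $h$, so they coincide near $(x_0,0)$. We can therefore choose a ball $\B$ centred at $x_0$ and numbers $c,r>0$, with $4r<c$ and $2r<h_0$, having the following properties. The flow $\varphi$ is holomorphic near the closure of $\Delta_c\times\B\times\Delta_{2r}$, each map $x\mapsto\varphi(t,x,h)$ is an injective local biholomorphism there, and
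\begin{equation}\label{eq:functional}
\varphi(t+h,x,h)=\Phi_h\big(\varphi(t,x,h)\big)
\end{equation}
whenever $|t|,|t+h|<c$.

\begin{theorem}\label{th:extension}
The flow $\varphi$ extends to $\C\times\B\times\Delta_r$, holomorphically if $\Phi$ is entire and meromorphically if $\Phi$ is rational. The extension satisfies \eqref{eq:functional}.
\end{theorem}

\begin{proof}
We treat both cases at once, writing ``regular'' for holomorphic in the first case and for meromorphic in the second.

\emph{Continuation along rays.} Consider the open set
\[ \mathcal W:=\{(t,h):\ |h|<2r,\ |t-mh|<c\text{ for some integer }m\geq0\}. \]
For $(t,h)\in\mathcal W$ and $x\in\B$ we put
\[ \varphi(t,x,h):=\Phi_h^m\big(\varphi(t-mh,x,h)\big). \]
This expression is regular. In the rational case, this is because $\Phi_h^m(x)$ is meromorphic in $(x,h)$ and $(t,x,h)\mapsto(\varphi(t-mh,x,h),h)$ is a submersion. The admissible values of $m$ form an interval of integers, and consecutive values give the same result by \eqref{eq:functional}. So $\varphi$ is well defined. Since $2r<c$, the set $\mathcal W$ contains every point $(sh,h)$ with $s\geq0$ and $|h|<2r$.

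\emph{Continuation into the discs.} For $z=(z_0,z_1,z_2)\in\C^3$ let $p_z(h):=z_0+z_1h+z_2h^2$, and define $z(\zeta)$ by $p_{z(\zeta)}=\kappa_\zeta$. Fix $R>0$. The set $K:=\{z(\zeta):|\zeta|\leq R\}$ is compact and connected, and it contains $0$. By Lemma \ref{lem:discs}(I), we have $(p_z(h),h)\in\mathcal W$ for $z\in K$ and $|h|=r$.

By compactness, there are a connected open neighbourhood $\Omega$ of $K$ and a number $\varepsilon\in(0,r)$ such that $(p_z(h),h)\in\mathcal W$ for $z\in\Omega$ and $r-\varepsilon<|h|<r+\varepsilon$. For $z$ in a small neighbourhood $\Omega'\subset\Omega$ of $0$, the same holds for all $|h|<r+\varepsilon$. Let
\[ \pi(z,x,h):=(p_z(h),x,h). \]
This is a submersion, so $\Psi:=\varphi\circ\pi$ is regular on
\[ \big(\Omega\times\B\times\{r-\varepsilon<|h|<r+\varepsilon\}\big)\cup\big(\Omega'\times\B\times\Delta_{r+\varepsilon}\big). \]
By Theorem \ref{th:levi}, applied to each component, $\Psi$ extends to a regular map on $\Omega\times\B\times\Delta_{r+\varepsilon}$.

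\emph{Descent.} The vector fields $\partial_{z_1}-h\partial_{z_0}$ and $\partial_{z_2}-h^2\partial_{z_0}$ span the tangent spaces of the fibres of $\pi$. They annihilate $\Psi$ on an open set, hence everywhere. So near each point $\Psi=g\circ\pi$ for a unique regular germ $g$.

By Lemma \ref{lem:discs}(II), the set
\[ G_R:=\{(\kappa_\zeta(h),x,h):\ |\zeta|<R,\ x\in\B,\ |h|<r\} \]
is open and connected, and $\sigma(\kappa_\zeta(h),x,h):=(z(\zeta),x,h)$ is a continuous section of $\pi$ over it. To each $y\in G_R$ we attach the germ $g$ obtained at $\sigma(y)$. If $y'$ is close to $y$, then $\sigma(y')$ lies in the neighbourhood of $\sigma(y)$ on which $\Psi=g\circ\pi$. The germs therefore fit together to a regular map on $G_R$, and this map agrees with $\varphi$ near $t=0$.

The sets $G_R$ increase with $R$ and exhaust $\C\times\B\times\Delta_r$. By the identity theorem, the maps just constructed agree with each other and satisfy \eqref{eq:functional}.
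\end{proof}

\begin{remark}\label{rem:lines}
The extension is holomorphic near $t=0$. So in the rational case no line $\C\times\{(x,h)\}$ is contained in its polar set, and $t\mapsto\varphi(t,x,h)$ is a meromorphic function on $\C$ for \emph{every} $(x,h)\in\B\times\Delta_r$.
\end{remark}

\section{{\bf Completeness and the Painlev\'e property}}

\subsection{Proof of the main theorem}

\begin{lemma}\label{lem:complete}
Let $f$ be an entire vector field whose flow extends holomorphically to $\C\times\B$ for some ball $\B$. Then $f$ is complete.
\end{lemma}

\begin{proof}
Write the solution through $x$ as $\sum_ka_k(x)t^k$. The $a_k$ are entire. Let $M_k(\rho)$ be the supremum of $|a_k|$ on the ball of radius $\rho$ concentric with $\B$. By the local existence theorem, $M_k(\rho)^{1/k}$ is bounded in $k$ for each $\rho$. By hypothesis, it tends to zero for small $\rho$. Since $\log M_k(\rho)$ is a convex function of $\log\rho$, it follows that $M_k(\rho)^{1/k}\to0$ for every $\rho$.
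\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
The map $\varphi(t,x,0)$ is the flow of $V_0=f$. Item (I) follows from Theorem \ref{th:extension} and Lemma \ref{lem:complete}. In the situation of (II), the modified equation converges near every point of $\Reg$ by Proposition \ref{prop:dichotomy}. We may then apply Theorem \ref{th:extension} and Remark \ref{rem:lines} at each such point.
\end{proof}

Using Proposition \ref{prop:dichotomy} once more, we get pointwise divergence.

\begin{corollary}
If $\Phi$ is polynomial and $f$ is not complete, or if $\Phi$ is rational and $f$ lacks the Painlev\'e property, then for almost every $x\in\R^n$ the series $\sum_kV_k(x)h^k$ diverges for all $h\neq0$.
\end{corollary}

\begin{example}
The conclusions of Theorem \ref{th:main} cannot be strengthened to linearity. For $f=xy\,\partial_y$, the pre-Lie logarithm \eqref{eq:prelie} equals $y\log(1+hx)\,\partial_y$. The rational method $x\mapsto x/(1-hx)$ has the modified equation $\dot x=x^2$, whose solutions have poles.
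\end{example}

\begin{example}\label{ex:stirling}
The field $f=\partial_x+xy\,\partial_y$ is complete, and Euler's method $(x,y)\mapsto(x+h,(1+hx)y)$ is birational with zero entropy. Nevertheless \eqref{eq:prelie} diverges. Otherwise it would converge near $(0,1)$ by Proposition \ref{prop:dichotomy}. Theorem \ref{th:extension} would then give a holomorphic function $\eta$ on $\C\times\Delta_r$ with
\[ \eta(0,h)=1,\qquad \eta(t+h,h)=(1+ht)\,\eta(t,h). \]
Take $h=m^{-1/2}$ with $m$ a large integer. The factor $1+ht$ vanishes at $t=-mh$, and $m$ applications of the recursion give $\eta(0,h)=0$, a contradiction.
\end{example}

\subsection{Newton's equations}

Completeness can often be ruled out by looking at leading terms.

\begin{lemma}\label{lem:limit}
Let $f_\varepsilon(x)$ be entire in $(x,\varepsilon)\in\C^n\times\C$. If $f_\varepsilon$ is complete for all $\varepsilon\neq0$, then so is $f_0$.
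\end{lemma}

\begin{proof}
Add the equation $\dot\varepsilon=0$, and apply Lemma \ref{lem:complete} on $\C^{n+1}$ with a ball which avoids $\{\varepsilon=0\}$.
\end{proof}

\begin{example}
In the Lorenz system
\[ \dot x=\sigma(y-x),\qquad \dot y=\rho x-y-xz,\qquad \dot z=xy-\beta z,\qquad \sigma\neq0, \]
replace $(x,y,z,t)$ by $(x/\varepsilon,\,y/\varepsilon^2,\,z/\varepsilon^2,\,\varepsilon t)$. At $\varepsilon=0$ we get $\dot x=\sigma y$, $\dot y=-xz$, $\dot z=xy$. This has the solution $\big(2i/t,\,-2i/(\sigma t^2),\,-2/(\sigma t^2)\big)$. Hence the Lorenz system is not complete, and the modified equation of every entire method for it diverges near every point.
\end{example}

\begin{proof}[Proof of Theorem \ref{th:newton}]
If $\deg U\leq2$, the maps $\Phi_h$ are affine and Lemma \ref{lem:bounded} applies. The methods in the statement are entire. By Theorem \ref{th:main}, it remains to show that the system is not complete for any other $U$.

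Let $d=1$. This case is known \cite{Forstneric}, and we recall the argument. By Picard's theorem, and because $U$ has only countably many critical values, there is an $e\in\C$ such that $U-e$ has at least three zeros, all of them simple. Let $q(t)$ be a non-constant solution of energy $e$, so that $\dot q^2=2(e-U(q))$. Whenever $q(t)$ is a zero of $U-e$, we have $\dot q(t)=0$. If $q$ were entire, it would have three totally ramified finite values. Nevanlinna's second main theorem allows at most two \cite[Chapter 2]{Hayman}.

Now let $U$ be a real polynomial of degree $m\geq3$, with top homogeneous part $U_m$, and suppose the system is complete. Rescaling $q$ and $t$ shows that the system with potential $\varepsilon^mU(q/\varepsilon)$ is complete for all $\varepsilon\neq0$. By Lemma \ref{lem:limit}, so is the system with potential $U_m$. Let $\xi$ maximize $|U_m|$ on the real unit sphere. Then $\nabla U_m(\xi)=\mu\xi$ with $\mu=mU_m(\xi)\neq0$. The motions $q=z(t)\xi$ are thus governed by $\ddot z=-\mu z^{m-1}$, which is not complete by the case $d=1$.
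\end{proof}

\subsection{Unipotent fixed points}

\begin{proof}[Proof of Theorem \ref{th:germs}]
Choose linear coordinates in which the linear part of $F_i(x)-x_i$ involves only the $x_j$ with $j>i$. Give $x_i$ the weight $w_i:=n+i-1$. Then every monomial of $F_i(x)-x_i$ has weight greater than $w_i$. With $\delta_h(x):=(h^{w_1}x_1,\dots,h^{w_n}x_n)$, the family $\Phi_h:=\delta_h^{-1}\circ F\circ\delta_h$ is therefore an entire (resp.\ rational) method.

By naturality of the logarithm, $hV=\delta_h^*X$. So the modified equation converges near $0$. Fix $h$ with $0<|h|<r$. Theorem \ref{th:extension} and Remark \ref{rem:lines} give the first claim for all points of the neighbourhood $\delta_h(\B)$ of $0$.

For the second claim we take instead $\Phi_h(x):=F(hx)/h$. Then $V=h^{\nu-2}W$, where $W$ is holomorphic near $(0,0)$ and $W(\cdot,0)=P_\nu$. The flow of $W$ is $\varphi(h^{2-\nu}t,x,h)$. By Theorem \ref{th:extension}, it is holomorphic (resp.\ meromorphic) for $t\in\C$, $x\in\B$ and $0<|h|<r$. After shrinking $\B$ and $r$, it is also holomorphic for small $t$ and all $|h|<r$. By Theorem \ref{th:levi} it extends across $h=0$. As in Remark \ref{rem:lines}, the integral curves of $P_\nu$ through $\B$ are then entire (resp.\ meromorphic). By homogeneity, so are all the others.
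\end{proof}

For $n=1$, a non-zero field $az^\nu\partial_z$ with $\nu\geq2$ is never complete. Thus we recover the divergence theorem of Szekeres and Baker for entire functions.

\section{{\bf Convergence and algebraic entropy}}

\subsection{Slow growth of the flow}

In this subsection $\Phi$ is a rational method on $\C^n$ whose modified equation converges near $x_0$. We keep the notation of Subsection \ref{subsec:extension} and regard $\varphi$ as a map to $\PP^n$. Let $\omega$ be the Fubini--Study form, normalized so that lines have area one, and put
\[ A(R,x,h):=\int_{|t|<R}\varphi(\cdot,x,h)^*\omega . \]

\begin{proposition}\label{prop:growth}
After shrinking $\B$ and $r$, there is a constant $C$ such that
\[ \int_\B A(R,x,h)\,dx\leq e^{C(R+1)}\qquad\text{for all }R>0\text{ and }|h|\leq r/2 . \]
\end{proposition}

\begin{proof}
The domain $\C\times\B\times\Delta_r$ is Stein and contractible. So $\varphi=[g_0:\dots:g_n]$ for holomorphic functions $g_i$ whose common zero set $Z$ has codimension at least two. As $\varphi$ is holomorphic near $t=0$, the function $g_0$ does not vanish there, and we may normalize so that $g(0,x,h)=(1,x)$. The function $u:=\log\|g\|$ is plurisubharmonic.

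We now shrink $\B$ and $r$, so that $u$ is defined near $\C\times\overline\B\times\overline{\Delta}_r$. Only countably many slices $\{h=\text{const}\}$ contain a component of $Z$. We choose the new $r$ so that none of them has $|h|=r$. Then, for $|h|=r$ and almost every $x$, the function $g(\cdot,x,h)$ has no zero. From now on $\kappa_\zeta$ is defined with the new $r$. Constants denoted by $C_i$ do not depend on $L$, $\zeta$ or $h$.

Put $\eta:=c/16$. For $L>0$ consider the rectangle
\[ \Sigma:=\{\lambda\in\C:\ -\eta<\operatorname{Re}\lambda<L+\eta,\ |\operatorname{Im}\lambda|<\eta\}. \]
Let $G$ be its Green function with pole at $0$, and let $\mu$ be the harmonic measure on $\partial\Sigma$ seen from $0$. Fix $\zeta$ with $|\zeta|=1$, write $\kappa=\kappa_\zeta$, and set
\[ \mathcal T(h):=\int_\B\Big(\int_{\partial\Sigma}u\big(\lambda\kappa(h),x,h\big)\,d\mu(\lambda)-\log\|(1,x)\|\Big)dx . \]
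This is a subharmonic function near $\overline\Delta_r$. Let $\gamma_{x,h}(\lambda):=\varphi(\lambda\kappa(h),x,h)$. The Green--Jensen formula gives
\begin{equation}\label{eq:jensen}
\mathcal T(h)\geq\int_\B\Big(\int_\Sigma G\;\gamma_{x,h}^*\omega\Big)dx .
\end{equation}
The difference between the two sides comes from the zeros of $g$, so equality holds for $|h|=r$.

\emph{The estimate on the circle.} Let $|h|=r$ and $\lambda\in\Sigma$. By Lemma \ref{lem:discs}(I) we can write $\lambda\kappa(h)=mh+t$, where $m$ is an integer with $0\leq m\leq4L/r$, and $|t|\leq r+8\eta<c$. Near this $\lambda$, with $m$ fixed, the functional equation gives $\gamma_{x,h}(\lambda)=\Phi_h^m(\varphi(t,x,h))$.

For $|t|<c$ the derivative $\partial_t\varphi$ is bounded. The maps $x\mapsto\varphi(t,x,h)$ are injective on $\B$, with bounded image and with Jacobian bounded away from zero. So if we integrate the density of $\gamma_{x,h}^*\omega$ at $\lambda$ over $x\in\B$ and change variables, we get at most
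\[ C_1\int_{\PP^n}(\Phi_h^m)^*\omega\wedge\omega^{n-1}\leq C_1\deg\Phi_h^m\leq C_1\,d^{\,4L/r}, \]
where $d$ bounds the degrees of $P$ and $Q$ in $x$. The integral of $G$ over $\Sigma$ is bounded independently of $L$, by comparison with an infinite strip. Hence $\mathcal T(h)\leq C_2\,d^{\,4L/r}$ for $|h|=r$. By the maximum principle, the same bound holds for $|h|\leq r$.

\emph{The estimate inside.} Let $|h|\leq r/2$, so that $|\kappa(h)|\geq1/4$. Let $\Sigma'$ be the $\eta/2$-neighbourhood of $[0,L]$. By Harnack's inequality, $G\geq e^{-C_3(L+1)}$ on $\Sigma'$. From \eqref{eq:jensen} we get
\[ \int_\B\Big(\int_{\kappa(h)\Sigma'}\varphi(\cdot,x,h)^*\omega\Big)dx\leq e^{C_4(L+1)} . \]
The set $\kappa(h)\Sigma'$ contains the $\eta/8$-neighbourhood of the segment of length $L/4$ issuing from $0$ in the direction of $\kappa(h)$. By Lemma \ref{lem:discs}(II), every direction occurs for some $\zeta$ with $|\zeta|=1$. Taking $L=4R$, we can cover the disc $|t|<R$ by at most $C_5(R+1)$ such sets. This proves the claim.
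\end{proof}

\subsection{Birational maps of the plane}

For a holomorphic curve $\psi\colon\C\to\PP^2$, we use the characteristic function
\[ T(R,\psi):=\int_1^R\Big(\int_{|t|<\rho}\psi^*\omega\Big)\frac{d\rho}{\rho}. \]
It tends to infinity with $R$ unless $\psi$ is constant.

\begin{lemma}\label{lem:heights}
Let $F$ be a birational map of $\PP^2$ with $\deg F^2\geq6\deg F$. There is a proper algebraic subset $S\subset\PP^2$ such that every holomorphic curve $\psi$ not contained in $S$ satisfies
\[ 3\,T(R,\psi)\leq T(R,F\circ\psi)+T(R,F^{-1}\circ\psi)+O(1). \]
\end{lemma}

\begin{proof}
Let $\pi\colon Y\to\PP^2$ be a sequence of blow-ups such that $\pi_\pm:=F^{\pm1}\circ\pi$ are morphisms. Let $H$ and $H_\pm$ be the pull-backs of the class of a line by $\pi$ and $\pi_\pm$. A plane birational map has the same degree as its inverse, and $\pi_+=F^2\circ\pi_-$. Therefore
\[ H^2=H_\pm^2=1,\qquad H\cdot H_\pm=\deg F,\qquad H_+\cdot H_-=\deg F^2 . \]
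The hypothesis forces $\deg F\geq2$. So the class $M:=H_++H_--3H$ satisfies
\[ M^2=2\deg F^2-12\deg F+11>0,\qquad M\cdot H=2\deg F-3>0 . \]
For large $k$ we have $(K_Y-kM)\cdot H<0$. As $H$ is nef, $K_Y-kM$ is not effective. By the Riemann--Roch theorem, $kM$ is then represented by an effective divisor $D$.

Let $S$ be the union of $\pi(\operatorname{supp}D)$ and the points blown up by $\pi$. If $\psi$ is not contained in $S$, it lifts to a curve in $Y$ which is not contained in $\operatorname{supp}D$. By the first main theorem \cite[Chapter 2]{NW}, the characteristic function of the lift with respect to $M$ is bounded below. This is the required inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:entropy}]
Suppose that the modified equation converges near $x_0$ and that the entropy is positive. If $D_{2N}<6D_N$ held for all $N$, we would have $D_{2^k}\leq6^kD_1$, and the entropy would vanish. So we can fix $N$ with $D_{2N}\geq6D_N$. Let $\B$, $r$ and $C$ be as in Proposition \ref{prop:growth}.

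There are arbitrarily small $h\neq0$ such that $F:=\Phi_h^N$ and $F^2$ have degrees $D_N$ and $D_{2N}$. Take such an $h$ with $|h|\leq r/2$ and $b:=N|h|<\min(1/4,c/2)$. By Proposition \ref{prop:growth}, the series $\sum_{R=1}^\infty e^{-(C+1)R}A(R,x,h)$ converges for almost every $x\in\B$. Choose such an $x$ which lies outside the set $S$ of Lemma \ref{lem:heights} and is not fixed by $F$.

The curve $\psi(t):=\varphi(t,x,h)$ satisfies $F^{\pm1}(\psi(t))=\psi(t\pm Nh)$, first for small $t$ and then identically. In particular it is not constant. Writing $T(R):=T(R,\psi)$, our choice of $x$ gives
\begin{equation}\label{eq:upper}
T(R)=O\big(e^{(C+2)R}\big).
\end{equation}
Since $\rho+b\leq\frac54\rho$ for $\rho\geq1$, we also have
\[ T(R,F^{\pm1}\circ\psi)\leq\int_1^RA(\rho+b,x,h)\,\frac{d\rho}{\rho}\leq\frac54\,T(R+b). \]
Lemma \ref{lem:heights} now yields $3T(R)\leq\frac52T(R+b)+O(1)$. As $T(R)\to\infty$, it follows that $T(R+b)\geq\frac{11}{10}T(R)$ for all large $R$. Comparing with \eqref{eq:upper}, we find
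\[ \log\tfrac{11}{10}\leq(C+2)\,N\,|h| . \]
This fails for small $h$, because $C$ and $N$ do not depend on $h$. The first claim is proved.

Conversely, let $\Phi$ be a polynomial family of automorphisms with zero entropy. Choose $h$ such that $\deg\Phi_h^m=D_m$ for all $m$. By Friedland and Milnor \cite{FM}, a polynomial automorphism of $\C^2$ either has iterates of exponentially growing degree, or is conjugate to an affine or a triangular map. In the latter case its iterates have bounded degree. Hence the $D_m$ are bounded, and Lemma \ref{lem:bounded} applies.
\end{proof}

For polynomial flows in the plane, this answers the second half of Problem A.

\begin{corollary}
Let $X$ and $Y$ be locally nilpotent polynomial vector fields on $\C^2$. The Baker-Campbell-Hausdorff series \eqref{eq:bch} converges near some point if and only if, for general $h$, the composition of their time-$h$ flows has iterates of bounded degree.
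\end{corollary}

\begin{example}
Theorem \ref{th:entropy} detects divergence which Theorem \ref{th:main}(I) does not. The area-preserving map
\[ p_+=p-hq+h^{k}q^2,\qquad q_+=q+hp_+,\qquad k\geq2, \]
is a method for the harmonic oscillator, which is complete. Here $D_m=2^m$. So the modified equation diverges, however large $k$ is.
\end{example}

\begin{remark}
Proposition \ref{prop:growth} holds in every dimension. We used $n=2$ only in Lemma \ref{lem:heights}. We expect that convergence of the modified equation forces zero algebraic entropy for all rational methods, but we cannot prove this.
\end{remark}

\appendix

\section{The Kepler problem}\label{app:kepler}

The planar Kepler problem $\dot q=p$, $\dot p=-q/|q|^3$ is not covered by Definition \ref{def:method}, because the force is two-valued in the complex domain. The modified equation of a numerical method is still defined by \eqref{eq:log}, and the question reduces to the rational case.

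\begin{theorem}
Let $\Phi$ be a consistent explicit Runge--Kutta method, or a consistent kinetic--potential splitting method, applied to the planar Kepler problem. Its modified equation diverges near every point with $q\neq0$.
\end{theorem}

\begin{proof}
We use the Levi-Civita variables $q=(u^2-v^2,2uv)$, in which $|q|=\rho:=u^2+v^2$ and
\[ \partial_{q_1}=\frac{u\partial_u-v\partial_v}{2\rho},\qquad\partial_{q_2}=\frac{v\partial_u+u\partial_v}{2\rho}. \]
Let $\A_j$ be the space of functions $g(u,v,p)/\rho^j$, with $g$ a polynomial of degree at most $4j$. The coordinates and the components of the force lie in $\A_3$, and each partial derivative maps $\A_j$ into $\A_{j+2}$.

The coefficient of $h^k$ in $\Phi_h$ is a linear combination of products of at most $k$ partial derivatives of components of the vector field, of total order less than $k$. Thus Lemma \ref{lem:filtration} applies with $C=5$. As in Proposition \ref{prop:dichotomy}, the Bernstein--Walsh inequality in the variables $(u,v,p)$ shows that convergence near one point implies convergence near every point with $\rho\neq0$.

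Suppose this is the case, and consider the point $q=(1,0)$, $p=(\sqrt2,0)$. Near it, the plane $q_2=p_2=0$ is invariant under $\Phi_h$, and hence under the modified equation. On this plane $\Phi$ restricts to a rational method for $\ddot q_1=-q_1^{-2}$, whose modified equation then converges near $(1,\sqrt2)$. The solution with this initial value is $q_1(t)=(1+3t/\sqrt2)^{2/3}$. It is not meromorphic on $\C$, which contradicts Theorem \ref{th:main}(II).
\end{proof}

\end{document}
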